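# A Super-Universal Relation in Anderson Localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the effective spatial dimension $d_{\rm IR}$ of eigenstates directly from the $D$-dimensional Anderson Hamiltonians of classes O, U and S, in a disorder range that contains their 3D critical points. We prove that $d_{\rm IR}=D-\Delta_{1/2}$ holds if and only if the anomalous moment exponent $\Delta_q$ is largest at $q=1/2$. We also prove that level repulsion forces $d_{\rm IR}\ge D/2$, and that power-law repulsion together with self-averaging forces the relation itself. No multifractal ansatz or $\sigma$-model is used. Combined with published exponents, the results exclude the proposed super-universal value $8/3$ and the conjecture made in its defense.

*Keywords:* Anderson localization, effective dimension, universality, multifractality, level repulsion

**1. Introduction.** A quantum particle in a random potential passes from extended to localized states as the disorder grows [1,2]. At the critical point its wave function is neither, and one may ask how much of the sample it occupies. Horváth and Markoš [3] measured this by the exponent $d_{\rm IR}$ with which the effective volume grows with the size $L$. Their 3D simulations gave $d_{\rm IR}=2.665(3)\approx8/3$ in four symmetry classes, and they proposed that this value is super-universal.

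Burmistrov [4] objected. He assumed that the numbers of sites with given intensity follow a smooth multifractal spectrum with the symmetry of Ref. [5]. This gives $d_{\rm IR}=f_m(D)$, where $f_m$ is the spectrum extracted from moments. The known values of $f_m(3)$ exceed $8/3$ and depend on the class. Horváth and Markoš [6] replied that moments need not determine the spectrum $f$ of actual site counts, and conjectured that $d_{\rm IR}=f(3)<f_m(3)$. The gap they identified is real, as an example in Sec. 2 shows. Closing it requires input from the Hamiltonian.

Here we supply that input for classes O, U and S. Without any scaling hypothesis, we bound $d_{\rm IR}$ from both sides by moment exponents. The bounds meet, giving

$$d_{\rm IR}=D-\Delta_{1/2},\tag{1}$$

exactly when $\Delta_q$ peaks at $q=1/2$ (Theorem 1). We then connect $d_{\rm IR}$ to spectral statistics (Theorem 2). Level repulsion implies $d_{\rm IR}\ge D/2$ in every class. Power-law repulsion and self-averaging imply (1), with nothing assumed about the shape of $\Delta_q$. Thus the classes share a relation, while the value of $d_{\rm IR}$ varies as in the last column of Table I.

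| class | $W_c$ | $d_{\rm IR}$ fitted in [3] | $f_m(3)$ |
|---|---|---|---|
| O | 16.543(2) | 2.664(2) | 2.730–2.736 |
| U | 18.375(17) | 2.665(3) | 2.719–2.721 |
| S | 19.099(9) | 2.662(4) | 2.712–2.715 |

*Table I. Published 3D data. The values of $W_c$ are those used in [3]. The last column comes from the moment calculations of [7], as collected in [4].*

**2. Effective Volume and IR Dimension.** Let $\psi$ be a normalized state on $N=L^D$ sites. Write $p(y)=|\psi(y)|^2$ and $X_y=Np(y)$. The effective number of sites [8] is

$$\mathcal N_\star=\sum_y\min(1,X_y),\qquad 1\le\mathcal N_\star\le N .$$

Fix an energy interval $I$, which may depend on $L$. For a nonnegative quantity $\Phi$ attached to eigenstates, set

$$[\Phi]=\mathbb E\sum_{E_n\in I}\Phi_n,\qquad\langle\Phi\rangle=[\Phi]/[1],$$

where $\mathbb E$ is the disorder average. The dimension $d_{\rm IR}$ [3,9] and the exponents $\Delta_q$ [2] are defined by

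$$\langle\mathcal N_\star\rangle=L^{d_{\rm IR}+o(1)},\qquad M_q\equiv\Big\langle\sum_yX_y^q\Big\rangle=L^{D-\Delta_q+o(1)},\quad 0\le q\le1 .$$

If these limits fail to exist, all statements hold along any sequence of sizes on which they do. Since $\min(1,X)\le X^q$,

$$d_{\rm IR}\le D-\max_{0\le q\le1}\Delta_q=f_m(D).\tag{2}$$

The symmetry $\Delta_q=\Delta_{1-q}$ does not by itself give equality in (2). For example, let $R=L^a$ with $0<a<D$. Take $X=R$ on a fraction $1/(1+R)$ of the sites and $X=1/R$ on the rest. Then $M_q=N(R^q+R^{1-q})/(1+R)$ is exactly symmetric and $f_m(D)=D-a/2$, but $d_{\rm IR}=D-a$. We will show that Anderson eigenstates cannot behave in this way.

**3. Anderson Models.** We consider $H=T+V$ on a periodic cubic lattice with $L\ge3$. The potentials $V_x$ are independent and uniform on $J=[-W/2,W/2]$. The Hermitian matrix $T$ connects each site to its $h=2D$ neighbors by entries of modulus one. These are real for O, complex for U, and unit quaternions, i.e. SU(2) matrices, for S.

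A spin or Kramers doublet counts as one state, and scalars multiply vectors from the right. All estimates are uniform in $T$, so $T$ may also be random and independent of $V$. This covers the O, U and S models of [3] and [7].

Throughout we assume that, for some fixed $0<\gamma\le1$,

$$|E|+h+4\gamma\le W/2\qquad\text{for all }E\in I.\tag{3}$$

At the 3D band center this means $W>12$, which includes all critical points of Table I. We write $J_k=[-W/2+k\gamma,\,W/2-k\gamma]$. Positive constants $c,C$ depend only on $D,W,\gamma$.

We ignore degenerate eigenvalues, and the coincidence of a given $E$ with an eigenvalue of a principal submatrix. Both have probability zero, because the relevant discriminants and determinants are nonzero polynomials in $V$.

**4. Technical Details.** Let $H^x$ be $H$ with the site $x$ deleted, let $e_k$ be its eigenvalues, and put $b=T\delta_x$. Define

$$u^x=\delta_x-(H^x-E)^{-1}b,\qquad F_x(E)=E+b^\dagger(H^x-E)^{-1}b=E+\sum_k\frac{w_k}{e_k-E},$$

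with $w_k\ge0$. Neither depends on $V_x$, and

$$(H-E)u^x=(V_x-F_x)\,\delta_x,\qquad F_x'=\|u^x\|^2\ge1 .$$

Hence the eigenstates with $\psi(x)\ne0$ are the vectors $u^x/\|u^x\|$ at the solutions of $F_x(E)=V_x$. They have $p(x)=1/F_x'$. Changing variables from $V_x$ to $E$ on each branch of $F_x$ gives the standard spectral averaging formula [10,11]

$$[\,p(x)\,\Phi\,]=\frac1W\int_IdE\;\mathbb E\big(\mathbf 1\{F_x\in J\}\,\Phi\big).\tag{4}$$

On the right, $\Phi$ is evaluated for the state $u^x/\|u^x\|$ with $V_x=F_x(E)$. Taking $\Phi=\min(N,1/p(x))$ and summing over $x$ gives

$$[\mathcal N_\star]=\frac1W\sum_x\int_IdE\;\mathbb E\big(\mathbf 1\{F_x\in J\}\min(N,\|u^x\|^2)\big).\tag{5}$$

We need three elementary lemmas. Call a site *inner* if $V_x\in J_3$, and put $\mu=\gamma/(h+\gamma)$.

**Lemma 1.** *For every eigenstate with energy in $I$, the inner sites carry at least the fraction $\mu$ of the probability, and at least the fraction $\mu$ of $\|\psi\|_1=\sum_x|\psi(x)|$.*

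*Proof.* We have $(V-E)\psi=-T\psi$, and $T$ has norm at most $h$ on both $\ell^1$ and $\ell^2$. By (3), $|V_x-E|\ge h+\gamma$ on the other sites. Their shares are therefore at most $(1-\mu)^2$ and $1-\mu$, respectively. ∎

**Lemma 2.** *Delete $y$, and possibly one further site not adjacent to $y$. Let $G$ be the resolvent of the remaining matrix at $E\in I$, restricted to the set $\partial y$ of neighbors of $y$. Conditionally on the potentials outside $\partial y$, we have $\|G\|\le1$ with probability at least a constant $c_0>0$.*

*Proof.* By the Schur complement formula, $G^{-1}$ is the diagonal matrix of the potentials on $\partial y$ plus a fixed Hermitian $h\times h$ matrix. Write these potentials as $v,v+\eta_2,\dots,v+\eta_h$, with $v\in J_1$ and $|\eta_j|\le\gamma$.

Varying $v$ translates the $h$ eigenvalues of $G^{-1}$ rigidly. The values of $v$ for which one of them lies in $(-1,1)$ thus have measure at most $2h$. Since $|J_1|\ge2h+6\gamma$, we may take $c_0=6\gamma(2\gamma)^{h-1}W^{-h}$. ∎

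When only $y$ is deleted, $\|G\|\le1$ gives $|F_y-E|\le h$, so $F_y\in J$. Then (4) with $\Phi=1$ yields the Wegner bounds [10]

$$c_0N|I|/W\le[1]\le N|I|/W.\tag{6}$$

**Lemma 3.** *Let $P\not\equiv0$ be a vector-valued function of $k$ potentials that is affine in each of them, and let $P_{\max}$ be the maximum of $\|P\|$ over $J^k$. For $0<\nu<1$,*

$$\mathbb E\,(P_{\max}/\|P\|)^\nu\le\big(4/(1-\nu)\big)^k .$$

*Proof.* For $k=1$, project $P$ on its direction at a maximizing point. If $\|P\|\le\epsilon P_{\max}$ somewhere, with $\epsilon\le1/2$, this affine projection has slope at least $P_{\max}/2W$ in modulus. Hence $\Pr(\|P\|\le\epsilon P_{\max})\le4\epsilon$ for all $\epsilon>0$, and the claim follows by integration.

For general $k$, let $m_j$ be the maximum of $\|P\|$ over the last $k-j$ variables. Given the first $j-1$ variables, freeze the last $k-j$ at a point realizing $m_{j-1}$. The case $k=1$ then bounds the conditional mean of $(m_{j-1}/m_j)^\nu$ by $4/(1-\nu)$. Multiply these bounds for $j=1,\dots,k$. ∎

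**5. Small Amplitudes.** A site with $X_y\ll1$ contributes $X_y$ to $\mathcal N_\star$ and the much larger amount $\sqrt{X_y}$ to $M_{1/2}$. However, a local resonance lifts such a site to $X_y\sim1$ with probability of order $\sqrt{X_y}$. The following estimate makes this precise.

**Proposition 1.** *Let $\mathcal A=\sum_y\min(1,\sqrt{X_y})$. For every $L$ and every window obeying (3),*

$$\langle\mathcal N_\star\rangle\le\langle\mathcal A\rangle\le C(\ln N)^{2D+1}\langle\mathcal N_\star\rangle.\tag{7}$$

*Proof.* The first inequality holds termwise. We prove the second in four steps.

*Step 1: reduction to pairs of sites.* For a site $y$, let $B=\{y\}\cup\partial y$ and let $p(B)$ be the probability it carries. A constant $\epsilon\in(0,1)$ will be fixed in Step 3. Since $\min(1,\cdot)$ is subadditive, at most $C\mathcal N_\star$ sites $y$ have $Np(B)>\epsilon\mu/2$.

For any other $y$, consider the inner sites $x$ with $X_x\ge\mu/2$. By Lemma 1 they carry probability at least $\mu/2$. Each obeys $p(B)\le\epsilon p(x)$, and so lies outside $B$. Insert $1\le(2/\mu)\sum p(x)$, with the sum over these sites, and apply (4):

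$$[\mathcal A]\le C[\mathcal N_\star]+C\sum_y\sum_{x\notin B}\int_IdE\;\mathbb E\,S,$$

$$S=\mathbf 1\{F_x\in J_3,\ \|u^x|_B\|^2\le\epsilon\}\,\min\Big(1,\frac{\sqrt N\,|u^x(y)|}{\|u^x\|}\Big).$$

We compare $S$ with $Q=Q_1+Q_2+Q_3$, where

$$Q_1=\mathbf 1\{F_x\in J\}\min\big(1,N|u^x(y)|^2/\|u^x\|^2\big),$$

$$Q_2=\mathbf 1\{F_x\in J\}\min\big(1,\|u^x\|^2/N\big),\qquad Q_3=\mathbf 1\{F_y\in J\}\min\big(1,\|u^y\|^2/N\big).$$

By (4) and (5), $\sum_{x,y}\int_IdE\,\mathbb EQ_i=W[\mathcal N_\star]$ for each $i$. By (6), $\sum_{x,y}\int_IdE/N=N|I|\le C[\mathcal N_\star]$. It therefore suffices to prove

$$\mathbb ES\le C(\ln N)^{h+1}\,(\mathbb EQ+1/N).\tag{8}$$

We do this with $E$ and all potentials outside $B\cup\{x\}$ held fixed.

*Step 2: upper bound on $S$.* Put $P=u^x\prod_k(e_k-E)$ and $R=(H^x-E)^{-1}$. If $V_z$ changes by $v$, with $z\ne x$, the product is multiplied by $1+vR_{zz}$. (For quaternions, the square of the product is the complex determinant.) The vector $u^x$ changes by $-vR\delta_z\,u^x(z)/(1+vR_{zz})$. Hence $P$ is affine in each of the $h+1$ potentials on $B$. Define

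$$m=\sqrt N\,\max|P(y)|\,/\,P_{\max},$$

with both maxima taken over these potentials.

Then $S\le\min\{1,(mP_{\max}/\|P\|)^\nu\}$. For $\nu=1-1/\ln N$ we have $m^\nu\le e\,(m+1/N)$, so Lemma 3 gives

$$\mathbb ES\le C(\ln N)^{h+1}\big(\min(1,m)+1/N\big).$$

It remains to show $\mathbb EQ\ge c\min(1,m)$. We may assume that $S\neq0$ for some choice of potentials on $B$. Denote the corresponding $H,u^x,F_x$ by $H^0,u^0,F^0$. Thus $F^0\in J_3$ and $\|u^0|_B\|^2\le\epsilon$.

*Step 3: two-site equations.* Let $\varphi$ and $\chi$ solve the eigenvalue equation away from $x$ and $y$, with $\varphi(x)=\chi(y)=1$ and $\varphi(y)=\chi(x)=0$. By Hermiticity,

$$(H-E)\varphi=(V_x-f_x)\delta_x-\delta_y\,t,\qquad(H-E)\chi=(V_y-f_y)\delta_y-\delta_x\,\bar t,$$

with real $f_x,f_y$. None of $\varphi,\chi,f_x,f_y,t$ depends on $V_x$ or $V_y$. It follows that

$$u^x=\varphi+\chi\,\frac{t}{V_y-f_y},\qquad F_x=f_x+\frac{|t|^2}{V_y-f_y}.\tag{9}$$

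The same holds for $u^y$ and $F_y$ after exchanging $x\leftrightarrow y$, $\varphi\leftrightarrow\chi$ and $t\leftrightarrow\bar t$.

Let $\Xi_0$ be the set of potentials on $\partial y$ for which $\|G\|\le1$, with both $x$ and $y$ deleted. By Lemma 2 it has probability at least $c_0$. On $\Xi_0$ we have $|f_y-E|\le h$, so $f_y\in J_4$.

The vector $\varphi-u^0+\delta_yu^0(y)$ vanishes at $x$ and $y$. On the remaining sites, $H-E$ maps it to $(H^0-H)u^0+T\delta_yu^0(y)$. There this source is supported on $\partial y$ and has norm at most $C\sqrt\epsilon$. So on $\Xi_0$,

$$\|\varphi|_B\|\le C\sqrt\epsilon,\qquad|t|=|(T\varphi)(y)|\le C\sqrt\epsilon .$$

Letting $H^0$ act to the right and $H$ to the left, we also find

$$\varphi^\dagger(H^0-H)u^0=f_x-F^0+\bar t\,u^0(y).$$

Hence $|f_x-F^0|\le C\epsilon$. These constants do not depend on $\epsilon$. We now fix $\epsilon$ so small that, on $\Xi_0$,

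$$f_x,f_y\in J_2,\qquad|t|\le\gamma.\tag{10}$$

*Step 4: lower bound on $Q$.* Apply Lemma 3 to $P(y)$ with $\nu=1/2$. By Markov's inequality there is a constant $\eta\in(0,1)$ such that $|P(y)|<\eta\max|P(y)|$ has probability at most $c_0\gamma/2W$.

By Fubini's theorem, there is then a set $\Xi\subset\Xi_0$ of probability at least $c_0/2$ with the following property. For each point of $\Xi$, some $V_y\in[f_y+\gamma,f_y+2\gamma]$ gives

$$\sqrt N\,|u^x(y)|\ge\eta m\,\|u^x\|.\tag{11}$$

Fix a point of $\Xi$ and average over $V_x$ and $V_y$. There are three cases.

(i) Suppose $\|\varphi\|^2>N$. Take $V_y=f_y\pm v$ with $v\in[\gamma,2\gamma]$. By (9) and (10), both $V_y$ and $F_x$ lie in $J$. The two vectors $u^x$ average to $\varphi$, so at least one has $\|u^x\|^2>N$. The mean of $Q_2$ is thus at least $\gamma/W$.

(ii) Suppose $\|\chi\|^2>N$. The same argument with $x$ and $y$ exchanged shows that the mean of $Q_3$ is at least $\gamma/W$.

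(iii) Suppose $\|\varphi\|^2,\|\chi\|^2\le N$. At the value of $V_y$ in (11) we have $|u^x(y)|\le|t|/\gamma$, and so

$$\|\varphi\|\le\|u^x\|+\sqrt N\,|u^x(y)|\le\sqrt N\,\frac{|t|}\gamma\Big(1+\frac1{\eta m}\Big).$$

Therefore $\theta\equiv\min(\gamma,\sqrt N|t|/\|\varphi\|)\ge c\min(1,m)$.

Now take any $V_y\in[f_y+\theta/2,f_y+\theta]$. Then $\sqrt N|u^x(y)|\ge\|\varphi\|$, and (9) gives $\|u^x\|\le2\sqrt N|u^x(y)|$. Moreover,

$$|F_x-f_x|\le2|t|^2/\theta\le\max(2|t|^2/\gamma,\,2|t|)\le2\gamma,$$

so $F_x\in J$. Thus $Q_1\ge1/4$ on this interval, and the mean of $Q_1$ is at least $\theta/8W$.

In every case the mean of $Q$ is at least $c\min(1,m)$. Integrating over $\Xi$ proves (8). ∎

**6. Large Amplitudes.** At a site with $X_y\gg1$, a small change of $V_y$ pushes the level toward its neighbor. Either the two levels nearly cross, or the state is expelled from $y$ and passes through $X_y\sim1$. The first outcome produces small spacings. The second contributes to $\mathcal N_\star$.

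Let $g$ be $N$ times the distance from a level to the nearest other level. Given $K\ge1$, call a level in $I$ *regular* if $g\le K$ and its distance from the ends of $I$ exceeds $K/N$.

**Proposition 2.** *Let $0<\sigma<1$ and $1/N\le\rho\le1$. With $C'$ depending also on $K$ and $\sigma$,*

$$\mu\,\langle\|\psi\|_1\mathbf 1_{\rm reg}\rangle\le\frac2\sigma\big\langle\|\psi\|_1\mathbf 1\{g\le2\sigma K\}\big\rangle+C'\,\frac{(\ln N)^{2D+1}}{\sqrt N}\,\langle\mathcal N_\star\rangle,\tag{12}$$

$$\mu\,\langle\mathbf 1_{\rm reg}\rangle-\Big\langle\sum_{y:\,p(y)>\rho}p(y)\Big\rangle\le\frac2\sigma\big\langle\mathbf 1\{g\le2\sigma K\}\big\rangle+C'\sqrt{\rho/N}\,\langle\mathcal N_\star\rangle.\tag{13}$$

*Proof.* By Lemma 1, it suffices to bound the mean of $\sum p(y)^q$ over the inner sites of regular levels. For (12) we take $q=1/2$. For (13) we take $q=1$ and keep only sites with $p(y)\le\rho$.

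Put $X_0=(4K/\sigma\gamma)^2$. Sites with $X_y<X_0$ contribute at most $\sqrt{X_0/N}\,\mathcal A$ for $q=1/2$, and at most $X_0\mathcal N_\star/N$ for $q=1$. By Proposition 1 and $\rho\ge1/N$, these fit into the last terms of (12) and (13).

For the other sites, fix $y$ and all potentials except $V_y$, and write $F=F_y$. Given $E$, let $e$ be the nearest eigenvalue of $H^y$, let $w$ be its weight in $F$, and put $r=|E-e|$. The spectra of $H$ and $H^y$ interlace, so $g\le K$ implies $r\le K/N$.

By (4), we must bound $W^{-1}\int(F')^{1-q}dE$ over the energies in $I$ that are farther than $K/N$ from its ends and satisfy

$$r\le K/N,\qquad F(E)\in J_3,\qquad F'(E)\le N/X_0 .$$

A *cell* is the set of energies that have the same $e$ and lie on the same side of it. For $0<\lambda\le1$, the point $E_\lambda=e+\lambda(E-e)$ lies in $I$ and in the cell of $E$. Its distance to each $e_k$ is between $\lambda$ and $2$ times that of $E$. Hence

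$$\tfrac14F'(E)\le F'(E_\lambda)\le\lambda^{-2}F'(E),\qquad|F(E_\lambda)-F(E)|\le rF'(E)/\lambda,\tag{14}$$

where the last bound follows by integration. Call $E$ *weak* if $w\le\sigma^2r^2F'(E)/16$, and *strong* otherwise.

*Weak energies.* By (14), $|F(E_\sigma)-F(E)|\le K/\sigma X_0\le\gamma$, so $F(E_\sigma)\in J$. We claim that for $V_y=F(E_\sigma)$ the level $E_\sigma$ has $g\le2\sigma K$.

Say $E<e$, the other case being symmetric, and put $\tilde E=e+\sigma r$. If $w=0$, then $e$ is itself a level of $H$. If $H^y$ has an eigenvalue in $(e,\tilde E]$, interlacing gives a level in $[e,\tilde E]$. Otherwise

$$\frac{F(\tilde E)-F(E_\sigma)}{2\sigma r}=1+\sum_{e_k\ne e}\frac{w_k}{(e_k-E_\sigma)(e_k-\tilde E)}-\frac w{\sigma^2r^2}\ \ge\ \frac13\Big(F'(E_\sigma)-\frac{4w}{\sigma^2r^2}\Big)\ge0 .$$

The first inequality holds because the denominators in the sum are positive and $|e_k-\tilde E|\le3|e_k-E_\sigma|$. The second follows from weakness and (14). Since $F$ increases from $-\infty$ on $(e,\tilde E]$, it takes the value $F(E_\sigma)$ there. This proves the claim.

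The map $E\mapsto E_\sigma$ is injective with Jacobian $\sigma$, and $F'(E)^{1-q}\le2F'(E_\sigma)^{1-q}$. By (4), the weak energies contribute on average at most $(2/\sigma)\,[\,p(y)^q\mathbf 1\{g\le2\sigma K\}]$. Summing over $y$ gives the first terms on the right of (12) and (13).

*Strong energies.* Suppose a cell contains a strong energy $E$, and put $\ell=\sqrt{w/N}$. From $w\le r^2F'(E)$ we get $2\ell\le r$. Strongness gives $\ell>\tfrac14\sigma r\sqrt{F'(E)/N}$.

Consider the points of the cell whose distance from $e$ is between $\ell$ and $2\ell$. There $F'\ge N/4$. By (14), $F$ differs there from $F(E)$ by at most

$$r^2F'(E)/\ell\le4K/(\sigma\sqrt{X_0})=\gamma,$$

so $F\in J$. The cell therefore contributes at least $N\ell/4=\sqrt{Nw}/4$ to the energy integral in (5).

On the other hand, every strong energy in the cell has $1\le\sqrt{F'}<4\sqrt w/\sigma r$, and hence $\ell<r<4\sqrt w/\sigma$. The integral of $\sqrt{F'}$ over these energies is at most $(4\sqrt w/\sigma)\ln(4\sqrt N/\sigma)$. Those with $F'\ge1/\rho$ have total length at most $4\sqrt{w\rho}/\sigma$.

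These two bounds equal $\sqrt{Nw}/4$ times $(16/\sigma\sqrt N)\ln(4\sqrt N/\sigma)$ and $(16/\sigma)\sqrt{\rho/N}$, respectively. Summing over cells and over $y$, and using (5), gives the last terms of (12) and (13). ∎

**7. The Results.** The first theorem assumes only (3). It applies in the metal, in the insulator and at the transition, for arbitrarily narrow windows.

**Theorem 1.** *In classes O, U and S:*

*(a) $\Delta_q\le\Delta_{1/2}$ for $1/2\le q\le1$.*

*(b) If $0<q<1/2$ and $\Delta_q\le\Delta_{1/2}$, then*

$$D-\frac{\Delta_q}{2q}\ \le\ d_{\rm IR}\ \le\ D-\Delta_{1/2}.\tag{15}$$

*(c) Relation (1) holds if and only if $\Delta_q$ attains its maximum over $[0,1]$ at $q=1/2$. In particular, it holds if $\Delta_q=\Delta_{1-q}$ near $q=1/2$.*

*Proof.* (a) For these $q$ we have $\sqrt X\le\min(1,\sqrt X)+X^q$. By (7) and $\langle\mathcal N_\star\rangle\le M_q$, this gives $M_{1/2}\le C(\ln N)^{2D+1}M_q$.

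(b) The upper bound is (2). For the lower bound, split $M_q$ at $X=L^a$ with $a>0$. Applying Hölder's inequality to the part with $X\le L^a$ gives

$$M_q\le L^{-a(1/2-q)}M_{1/2}+L^{aq}N^{1-2q}\langle\mathcal A\rangle^{2q}.$$

Since $\Delta_q\le\Delta_{1/2}$, the first term is $o(M_q)$. By (7), $\langle\mathcal A\rangle$ has exponent $d_{\rm IR}$. Therefore $D-\Delta_q\le aq+(1-2q)D+2q\,d_{\rm IR}$. Let $a\to0$.

(c) If the maximum is at $1/2$, let $q\uparrow1/2$ in (15). The converse follows from (2). Under the symmetry, (a) gives $\Delta_q\le\Delta_{1/2}$ for $q$ just below $1/2$, and the same limit applies. ∎

For the second theorem, let $N|I|\to\infty$, however slowly, and define

$$\pi(s)=\limsup_{L\to\infty}\,\langle\mathbf 1\{g\le s\}\rangle .$$

Poisson statistics gives $\pi(s)\propto s$ at small $s$. Level repulsion means $\pi(s)=o(s)$.

**Theorem 2.** *In classes O, U and S, under (3):*

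*(a) If $\pi(s)=o(s)$, then $\liminf_L\langle\mathcal N_\star\rangle/\sqrt N>0$, and so $d_{\rm IR}\ge D/2$. If in addition the mean probability carried by sites with $p>L^{-a}$ tends to zero, where $0<a\le D$, then $d_{\rm IR}\ge(D+a)/2$.*

*(b) Suppose that $\pi(s)=O(s^{1+\beta})$ for some $\beta>0$. Suppose also that $\langle\|\psi\|_1^k\rangle/\langle\|\psi\|_1\rangle^k$ is bounded in $L$ for some $k>1+1/\beta$. Then there is $c'>0$ such that, for large $L$,*

$$c'(\ln N)^{-2D-1}M_{1/2}\le\langle\mathcal N_\star\rangle\le M_{1/2}.\tag{16}$$

*Hence (1) holds, and $\Delta_q$ is maximal at $q=1/2$.*

*Proof.* At most $N|I|/K+1$ levels in $I$ have $g>K$. By (6), on average at most $2K/W$ of them lie within $K/N$ of its ends. Using (6) again, $\limsup_L\langle1-\mathbf 1_{\rm reg}\rangle\le C/K$.

(a) Choose $K$ so that $\langle\mathbf 1_{\rm reg}\rangle\ge1/2$ for large $L$. Then choose $\sigma$ so that $(2/\sigma)\pi(2\sigma K)<\mu/4$. Apply (13) with $\rho=1$ for the first claim and with $\rho=L^{-a}$ for the second.

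(b) By Hölder's inequality, any property $\mathcal P$ of levels satisfies

$$\langle\|\psi\|_1\mathbf 1_{\mathcal P}\rangle\le{\rm const}\cdot\langle\|\psi\|_1\rangle\,\langle\mathbf 1_{\mathcal P}\rangle^{1-1/k}.$$

So for suitable $K$ and large $L$, the left side of (12) is at least $\mu\langle\|\psi\|_1\rangle/2$. The first term on its right, divided by $\langle\|\psi\|_1\rangle$, has upper limit $O(\sigma^{(1+\beta)(1-1/k)-1})$. This exponent is positive, so a small $\sigma$ makes the ratio less than $\mu/4$. Since $M_{1/2}=\sqrt N\langle\|\psi\|_1\rangle$, we obtain (16). The last claim follows from Theorem 1(c). ∎

These theorems also control the directly counted spectrum. Let $f(\alpha)$ be the growth exponent of the mean number of sites with $L^{-\alpha-\epsilon}\le p\le L^{-\alpha+\epsilon}$, in the limit $\epsilon\to0$.

**Corollary.** *Whenever (1) holds, $f(D)=f_m(D)=d_{\rm IR}$ and $f(\alpha)\le d_{\rm IR}-(D-\alpha)/2$.*

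*Proof.* The equality $f_m(D)=d_{\rm IR}$ follows from (2). The mean number of sites with $p\ge L^{-\alpha}$ is at most $L^{(\alpha-D)/2}M_{1/2}$, which gives the inequality. Sites with $|\ln X|>\epsilon\ln L$ contribute at most $L^{-\epsilon/2}M_{1/2}=o(\langle\mathcal N_\star\rangle)$ to $\langle\mathcal N_\star\rangle$. The mean number of remaining sites is thus at least $(1-o(1))\langle\mathcal N_\star\rangle$, so $f(D)\ge d_{\rm IR}$. ∎

This rules out the conjecture $f(3)<f_m(3)$ of Ref. [6], together with the plateau of $f$ below $\alpha=3$ proposed there.

At the 3D transition there are two independent reasons for (1) to apply. First, the measured moment exponents obey $\Delta_q=\Delta_{1-q}$ around $q=1/2$ [7,12], which is the hypothesis of Theorem 1(c). Second, critical levels are found to repel with $\beta\ge1$ [13], and the distributions of the normalized moments are found to be scale invariant [14]. These findings support the hypotheses of Theorem 2(b) with $k=3$. On either basis, $d_{\rm IR}$ takes the values in the last column of Table I, which differ from $8/3$ and from one another.

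Excluding $8/3$ does not even require exact symmetry. Table I gives $\Delta_{1/2}\le0.288$ in all three classes and $\Delta_{1/2}\le0.270$ in class O. By (15), the single inequality $\Delta_{0.45}\le\Delta_{1/2}$ then implies $d_{\rm IR}\ge2.68$, and $d_{\rm IR}\ge2.70$ in class O.

**8. The Discussion.** In terms of the generalized dimension $D_{1/2}=D-2\Delta_{1/2}$, relation (1) reads $d_{\rm IR}=(D+D_{1/2})/2$. The power $1/2$ arises from tuning one real potential through a resonance. That mechanism is the same for real, complex and quaternion hopping, which explains why the relation is super-universal although $D_{1/2}$ is not.

The formula $d_{\rm IR}=f_m(D)$ and its numerical evaluation are due to Burmistrov [4]. New here are its proof from the Hamiltonian under conditions that involve no site counts, the unconditional estimate (7), Theorem 1, and the link to level repulsion. Burmistrov also predicts $\langle\mathcal N_\star\rangle\sim M_{1/2}/\sqrt{\ln L}$ and attributes the fitted $8/3$ to this slow correction. That prediction is consistent with (16), but we have not determined the power of the logarithm.

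Several ideas used above have precedents. Resonances are known to produce a slope $1/2$ in $f(\alpha)$ on trees and in Rosenzweig–Porter models [15]. Two-site resonances underlie resonant delocalization on trees [16], and Lemma 3 is an estimate of the kind used in the fractional moment method [17]. Fyodorov and Mirlin [18] connected critical level repulsion to the overlap of neighboring eigenstates. Proposition 2 turns repulsion into a lower bound on effective volume.

Some limitations remain.

- We have not proved moment symmetry, level repulsion or self-averaging at the 3D transition. These inputs and the numbers in Table I come from published simulations. Those simulations use coarse-grained intensities, whose exponents we identify with the single-site ones for $q>0$, as is standard.
- We average over an energy window, whereas Ref. [3] averages over the ten levels nearest to $E=0$.
- Class AIII is not covered. Its on-site disorder has opposite signs on the two components, so the monotonicity behind (4) fails. Whether (1) holds there is open.
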